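# Completing Metrically Homogeneous Graphs by Voting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each primitive 3-constrained class in Cherlin's catalogue of metrically homogeneous graphs has the extension property for partial automorphisms (EPPA), and its linear orderings form a Ramsey class with the expansion property. The original proof analyses an algorithm which inserts missing distances in stages. We give a short proof that uses no algorithm. Its main ingredient is a voting rule which merges any sufficiently long list of metrics from the class into one.

## Introduction

A connected countable graph is metrically homogeneous if every isometry between finite subsets of its path metric extends to an automorphism. Cherlin [Che22] compiled a catalogue of these graphs, whose central part consists of the primitive 3-constrained classes. Konečný's thesis [Kon18a], based on the joint work [A+17], finds their Ramsey expansions and proves that they have EPPA. We reprove both results for all admissible parameters (Theorems 6.1 and 6.2), together with the thesis's theorem on optimal completions (Theorem 5.1).

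### Organization of the paper

Section 1 discusses earlier work, Section 2 defines the classes, and Section 3 states the general theorems we use. Section 4 is a warm-up on ordinary metric spaces. We construct the voting rule in Section 5 and derive the main results in Section 6.

### Outline of the results

General theorems reduce the problem to two facts about graphs with edges labelled by distances:

- A graph which cannot be completed to a member of the class has a subgraph of bounded size which cannot be completed.
- A graph which can be completed has a completion preserving all its automorphisms.

Both facts follow from a rule that elects one distance from any long list of distances. The rule ignores the order of the list, overrules a single dissenting entry, and turns a list of allowed triangles into an allowed triangle.

For the first fact, take a minimal graph with no completion. Delete each edge in turn and complete what remains. If there are many edges, these completions elect a completion of the whole graph, which is a contradiction. For the second fact, let all completions of the graph vote.

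The verification of the rule takes two lemmas, each about a single triangle. They replace the ten lemmas on runs of the algorithm in [Kon18a, Chapter 5] and the backward induction which extracts obstacles from a failed run. Every external theorem we use is also used in [Kon18a].

## 1. History and background

For ordinary metric spaces, the Ramsey property is due to Nešetřil [Neš07] and EPPA to Solecki [Sol05] and Vershik [Ver08]. There one can complete graphs by shortest paths. This fails in Cherlin's classes, and [A+17, Kon18a] introduced the *magic completion algorithm* instead. As reported in [Kon18a], Coulson obtained some of the results independently and Sokić treated one class of diameter 3.

Hubička, Kompatscher and Konečný [HKK18] later used the algorithm to list the obstacles explicitly. Konečný [Kon18b] rederived the Ramsey property and EPPA from a general theory of semigroup-valued metric spaces, which takes a suitable family of forbidden cycles as input.

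Our numerical ingredients come from [A+17, Kon18a]. These are the magic parameter, the three kinds of forks, and the time function, which becomes our weight after adding 1. Our support relation is modelled on the conclusions of their Optimality and Parity Lemmas, and several inequalities below have counterparts in their proofs. We assume none of their lemmas.

Bounding minimal obstacles by an operation which tolerates one error is an idea from constraint satisfaction. See Feder and Vardi [FV98] on near-unanimity operations, and Larose, Loten and Tardif [LLT07] and Bodirsky, Hils and Martin [BHM09] on one-tolerant polymorphisms. Operations preserving allowed triangles are also used for network satisfaction problems [B+25]. The contribution here is the construction of such an operation for Cherlin's classes and its use in place of the algorithm.

## 2. Cherlin's classes

Fix integers with $\delta\ge3$, $1\le K_1\le K_2\le\delta$ and $2\delta+2\le C_0,C_1\le3\delta+2$, where $C_0$ is even and $C_1$ is odd. Put $C=\min(C_0,C_1)$ and $C'=\max(C_0,C_1)$. A *distance* is an element of $\{1,\dots,\delta\}$. All congruences are modulo 2.

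**Definition 2.1 (Allowed triangles).** A triple $abc$ of distances with perimeter $p=a+b+c$ is *allowed* if every ordering of it satisfies the following.

- **Triangle inequality:** $c\le a+b$.
- **$C$-bounds:** $p<C_0$ if $p$ is even, and $p<C_1$ if $p$ is odd.
- **$K_1$-bound:** $p>2K_1$ if $p$ is odd.
- **$K_2$-bound:** $b+c-a<2K_2$ if $p$ is odd.

The class $\mathcal A=\mathcal A^\delta_{K_1,K_2,C_0,C_1}$ consists of the finite metric spaces with values in $\{0,\dots,\delta\}$ in which any three distinct points form an allowed triangle.

The last two bounds compare an odd number with an even one, so they may equally be read as non-strict inequalities. If $C'=C+1$, the $C$-bounds just say that $p<C$.

**Definition 2.2 (Admissible parameters).** The parameters are *admissible* if they fall under one of these cases, numbered as in the catalogue.

- **(II)** $C=2K_1+2K_2+1$, $K_1+K_2\ge\delta$, $K_1+2K_2\le2\delta-1$, and either
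  - **(IIA)** $C'=C+1$, or
  - **(IIB)** $C'>C+1$, $K_1=K_2$ and $3K_2=2\delta-1$.
- **(III)** $C\ge2\delta+K_1+1$, $K_1+2K_2\ge2\delta-1$ and $3K_2\ge2\delta$. Moreover, $C\ge2\delta+K_1+2$ if $K_1+2K_2=2\delta-1$, and $C\ge2\delta+K_2$ if $C'>C+1$.

We assume admissibility throughout.

**Theorem 2.3 (Cherlin [Che22]).** *The class $\mathcal A$ has strong amalgamation: two members which agree on their intersection are subspaces of a common member.*

This theorem is not used before Section 6.

## 3. Preliminaries

A *labelled graph* is a finite simple graph whose edges are labelled by distances. A *completion* of it is a metric on the same vertex set which extends the labelling and gives a member of $\mathcal A$. We regard labelled graphs and metric spaces as structures in the language $L=\{R^1,\dots,R^\delta\}$, with one binary relation for each distance.

### 3.1 The Hubička–Nešetřil theorem

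A class is *Ramsey* if for all members $\mathbf A,\mathbf B$ and every $k$ it has a member $\mathbf C$ such that each $k$-colouring of the embeddings $\mathbf A\to\mathbf C$ is constant on the embeddings into some copy of $\mathbf B$. We then write $\mathbf C\to(\mathbf B)^{\mathbf A}_k$.

Let $\vec{\mathcal A}$ be the class of all members of $\mathcal A$ equipped with an arbitrary linear order $<$. It has the *expansion property* if for each $\mathbf A\in\mathcal A$ there is $\mathbf B\in\mathcal A$ such that every ordering of $\mathbf A$ embeds into every ordering of $\mathbf B$.

A relational structure is *irreducible* if any two distinct vertices occur together in a tuple of some relation. A *homomorphism-embedding* is a homomorphism which is an embedding on each irreducible substructure.

**Theorem 3.1 (Nešetřil–Rödl [NR77], Abramson–Harrington [AH78]).** *The finite linearly ordered $L$-structures form a Ramsey class.*

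**Theorem 3.2 (Hubička–Nešetřil [HN19], special case).** *Let $\mathcal R$ be a Ramsey class of finite irreducible relational structures, let $\mathcal K\subseteq\mathcal R$ be hereditary with strong amalgamation, and let $N$ be an integer. Suppose that a finite structure $\mathbf C$ has a homomorphism-embedding to a member of $\mathcal K$ whenever*

1. *$\mathbf C$ has a homomorphism-embedding to a member of $\mathcal R$, and*
2. *each substructure of $\mathbf C$ on at most $N$ vertices has a homomorphism-embedding to a member of $\mathcal K$.*

*Then $\mathcal K$ is Ramsey.*

### 3.2 EPPA

A structure $\mathbf B$ is an *EPPA-witness* for its substructure $\mathbf A$ if every isomorphism between substructures of $\mathbf A$ extends to an automorphism of $\mathbf B$. A class of finite structures has *EPPA* if it contains an EPPA-witness for each of its members. A structure is *$\mathcal F$-free* if no member of $\mathcal F$ has a homomorphism to it.

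**Theorem 3.3 (Herwig–Lascar [HL00]).** *Let $\mathcal F$ be a finite family of finite $L$-structures. If a finite $L$-structure has a possibly infinite $\mathcal F$-free EPPA-witness, then it has a finite one.*

## 4. Metric spaces

This section only illustrates the method. Suppose that the triangle inequality is the sole constraint. For a list $\bar x=(x_1,\dots,x_n)$ of $n>\delta$ distances, put

$$\rho(\bar x)=\text{the least distance } a \text{ such that at most } a \text{ entries of } \bar x \text{ exceed } a.$$

If all entries but one equal $x$, then $\rho(\bar x)=x$.

Now let $z_i\le x_i+y_i$ for all $i$, and put $a=\rho(\bar x)$ and $b=\rho(\bar y)$. We can have $z_i>a+b$ only if $x_i>a$ or $y_i>b$, which happens for at most $a+b$ indices. Hence $\rho(\bar z)\le a+b$, so the rule preserves the triangle inequality.

The argument works because the numbers of tolerated dissenters add up along with the distances. We now arrange the same for Cherlin's classes.

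## 5. The voting rule

The aim of this section is to construct the rule and to obtain from it the following result of [Kon18a]. Magic distances are defined in Section 5.1.

**Theorem 5.1.** *Let $M$ be a magic distance and let $\mathbf G$ be a labelled graph with a completion. Then $\mathbf G$ has a completion $\bar d$ which is invariant under $\operatorname{Aut}(\mathbf G)$ and such that, for every completion $d'$ and all vertices $u\ne v$, one of the following holds:*

1. *$d'(u,v)\ge\bar d(u,v)\ge M$;*
2. *$d'(u,v)\le\bar d(u,v)\le M$;*
3. *we are in Case (IIB), $\bar d(u,v)=M-1$ and $d'(u,v)\ne M$.*

### 5.1 Magic distances

In Case (II) put $k_1=K_1$ and $k_2=K_2$. In Case (III) put

$$k_1=\max(K_1,\,2\delta-2K_2),\qquad k_2=\begin{cases}K_2&\text{if }C'=C+1,\\ \min(K_2,\,C-1-2\delta)&\text{if }C'>C+1.\end{cases}$$

A distance $M$ is *magic* if

$$k_1\le M\le k_2\qquad\text{and}\qquad\delta\le2M\le C-1-\delta.$$

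These are exactly the magic parameters of [Kon18a]. The two extra conditions imposed there are absorbed in $k_1$ and $k_2$.

**Observation 5.2.** *A magic distance exists. Moreover:*

- *(a) $K_1\le k_1\le K_1+1$ and $K_2-1\le k_2\le K_2$;*
- *(b) $k_1\le k_2$ and $k_1+k_2\ge\delta$;*
- *(c) in Case (III), $k_1\le C-1-2\delta$.*

*Proof.* In Case (II), (a) and (b) are immediate, and $C-1=2k_1+2k_2\ge2k_1+\delta$.

In Case (III) we have $2\delta-2K_2\le K_1+1$, and $C-1-2\delta\ge K_2-1$ if $C'>C+1$. This gives (a). We also have $C-1-2\delta\ge K_1$, with strict inequality if $2\delta-2K_2=K_1+1$. This gives (c). Since $3K_2\ge2\delta$, we get $k_1\le K_2$, and hence $k_1\le k_2$ by (c). The rest of (b) follows from
$$2\delta\le k_1+2K_2<2(k_1+k_2+1).$$
By (c), again $C-1\ge2k_1+\delta$.

In both cases $M=\max(k_1,\lceil\delta/2\rceil)$ is magic, because $M\le k_2$ by (b) and $2M\le\max(2k_1,\delta+1)\le C-1-\delta$. ∎

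From now on $M$ is an arbitrary magic distance. In Case (IIB) we have
$$M=k_1=k_2=K_1=K_2,\qquad 2\delta=3M+1,\qquad C=C_1=4M+1=2\delta+M,$$
so there $M$ is odd and at least 3.

### 5.2 Supports, weights and the rule

Call a distance $a$ *short* if $a<M$, *long* if $a>M$, and *rigid* if $a<k_1$ or $a>k_2$.

**Definition 5.3 (Support).** A distance $x$ *supports* $a$, written $x\preceq a$, if

- $x\le a\le M$ or $x\ge a\ge M$, and
- $x\equiv a$ in case $a$ is rigid.

These supports are *regular*. In Case (IIB) only, we add the *irregular* supports $x\preceq M-1$ for all even long $x$.

Every distance supports both itself and $M$. Every supporter of a rigid distance $a$, regular or not, has the parity of $a$.

Define the *weight* of a distance by
$$w(a)=\begin{cases}2a&\text{if $a$ is short},\\ 2(\delta-a)+1&\text{if $a$ is long},\\ 2\delta&\text{if }a=M.\end{cases}$$
The weights are distinct, lie in $\{1,\dots,2\delta\}$, and increase towards $M$ from both sides. In Case (IIB), long distances have weight at most $2\delta-2M-1=M<2M-2$. Therefore

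$$\text{in Case (IIB), } M-1 \text{ is the heaviest distance other than } M.\tag{1}$$

It follows that in all cases
$$x\preceq a\ \Longrightarrow\ w(x)\le w(a).\tag{2}$$

**Definition 5.4 (Voting rule).** A distance $a$ is *electable* for a list $\bar x=(x_1,\dots,x_n)$ of distances if $x_i\preceq a$ fails for at most $w(a)$ indices $i$. Let $\rho(\bar x)$ be the lightest electable distance. It exists because $M$ is always electable.

**Example.** The parameters $(\delta,K_1,K_2,C_0,C_1)=(5,3,3,16,13)$ belong to Case (IIB), with $M=3$. The distances $5,1,4,2,3$ have weights $1,2,3,4,10$. Each of $5$, $1$ and $4$ is supported only by itself, while $2$ is supported by $2$ and $4$.

### 5.3 Two lemmas on triangles

We say that distances $a,b$ *force* $e$ if
$$e=a+b<M,\qquad\text{or}\qquad e=|a-b|>M,\qquad\text{or}\qquad e=C-1-a-b<M.$$
Since $C\ge2\delta+2$, such an $e$ is always a distance.

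**Lemma 5.5 (Fork Lemma).** *Suppose that $a,b$ force $e$. Then $w(a)+w(b)\le w(e)$. Moreover, if $xyz$ is allowed, $x\preceq a$ and $y\preceq b$, then $z\preceq e$.*

*Proof.* In each case we check the weights first. By (1), the weight inequality implies that the supports $x\preceq a$ and $y\preceq b$ are regular.

**Case $e=a+b<M$.** Both $a$ and $b$ are short, so $w(a)+w(b)=w(e)$. We have $z\le x+y\le e$.

Suppose that $e$ is rigid. Then $a$ and $b$ are rigid, and $e\le K_1$ by Observation 5.2(a). Thus $x+y+z\le2e\le2K_1$, and the $K_1$-bound makes this perimeter even. Hence $z\equiv a+b=e$.

**Case $e=b-a>M$** (the case $e=a-b$ is symmetric). Here $b$ is long and $a\le\delta-e<M$, so $w(a)+w(b)=w(e)$. We have $z\ge y-x\ge e$.

Suppose that $e$ is rigid. Then $b$ is rigid, and so is $a$, because $a<\delta-k_2\le k_1$. Also $e\ge K_2$. Thus $y+z-x\ge2e\ge2K_2$, and the $K_2$-bound makes the perimeter even. Hence $z\equiv a+b\equiv e$.

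**Case $e=C-1-a-b<M$.** Both $a$ and $b$ exceed $C-1-\delta-M\ge M$. So they are long, and
$$w(a)+w(b)=2(2\delta+1-a-b)\le2e=w(e).$$

First let $C'=C+1$. Then $z\le C-1-x-y\le e$. Suppose that $e$ is rigid. Then $C-1-2\delta\le e<k_1$, so we are in Case (II) by Observation 5.2(c). Consequently
$$a+b=2K_1+2K_2-e>K_1+2K_2\ge\delta+K_2,$$
and $a,b$ are rigid. Moreover $x+y-z\ge a+b-e>2K_2$, so the perimeter is even. Hence $z\equiv a+b\equiv e$.

Now let $C'>C+1$. Case (III) would give $e\ge C-1-2\delta\ge k_2\ge M$, so we are in Case (IIB). From $C=2\delta+M$ we get $e=M-1$ and $a=b=x=y=\delta$. An odd $z$ would satisfy $z>2\delta-2M=M+1$ by the $K_2$-bound and $z<M$ by the $C$-bounds. So $z$ is even, and therefore supports $M-1$. ∎

**Lemma 5.6 (Triangle Lemma).** *Let $xyz$ be allowed, with $x\preceq a$, $y\preceq b$ and $z\preceq c$. Suppose that no two of $a,b,c$ force a distance lighter than the third. Then $abc$ is allowed.*

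*Proof.* We first arrange that

$$\text{if } x+y+z \text{ is odd, then all three supports are regular.}\tag{3}$$

Suppose that the perimeter is odd and, say, $x\preceq a$ is irregular. We are then in Case (IIB), with $a=M-1$ and $x\ge M+1$ even. As $xyz$ is allowed,
$$2|y-z|\le x+|y-z|<2M\qquad\text{and}\qquad x\le y+z\le4M-x.$$
These give $|y-z|\le a$, $a+y+z\ge2M$ and $y+z-a\le2M$. No other constraint can be broken by lowering $x$ to $a$, which keeps the parity. So $ayz$ is allowed and we may replace $x$ by $a$. Repeating this gives (3).

Now assume $a\le b\le c$, and put $p=a+b+c$ and $q=x+y+z$. If $a,b,c$ are all rigid, then $p\equiv q$.

**Triangle inequality.** Suppose that $a+b<c$. If $c\le M$, then $a,b$ force $a+b$, which is lighter than $c$. If $b\ge M$, then $a,c$ force $c-a$, which is lighter than $b$. Hence $a\le b<M<c$.

Regular supports would now give $x+y\le a+b<c\le z$, which is impossible. So we are in Case (IIB), $b=M-1$, and $q$ is even by (3). All of $a,b,c$ are rigid, so $p$ is even and $c-a\ge b+2>M$. Then $a,c$ force $c-a$, which is lighter than $b$ by (1). This is a contradiction.

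**$C$-bounds.** We may assume that $p\ge C$. If $a\le M$, then $b,c$ force $C-1-b-c<a$, which is lighter than $a$. Hence $a,b,c$ are long and $q\ge p\ge C$. Since $xyz$ is allowed, $C'>C+1$.

In Case (III) we have $a\ge C-2\delta>k_2$, and in Case (IIB) we have $a>M=k_2$. So $a,b,c$ are rigid and $p\equiv q$. As $p\le q$, the bound satisfied by $q$ is also satisfied by $p$.

For the remaining two bounds let $p$ be odd. If $a,b,c$ are all rigid, then $q$ is odd as well, and the supports are regular by (3).

**$K_1$-bound.** Suppose that $p<2K_1$. The triangle inequality gives $2c\le p$, so $c<K_1\le k_1$. Thus $a,b,c$ are short and rigid. Then $q$ is odd and $q\le p$, so $xyz$ violates the $K_1$-bound.

**$K_2$-bound.** Suppose that $b+c-a>2K_2$. Since $c-a\le b$, we get $b>K_2\ge k_2$, so $b$ and $c$ are long and rigid. In Case (III) we have $a<2\delta-2K_2\le k_1$. In Case (II) we have $C=C_1$, so $p\le2K_1+2K_2$ by the $C$-bounds, and
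$$2a=p-(b+c-a)<2K_1.$$
Either way, $a$ is short and rigid. Then $q$ is odd and $y+z-x\ge b+c-a$, so $xyz$ violates the $K_2$-bound. ∎

### 5.4 Correctness of the rule

**Proposition 5.7.** *On lists of length $n>6\delta$, the rule $\rho$ has the following properties.*

1. *Its value does not depend on the order of the list.*
2. *If all entries except at most one equal $x$, then its value is $x$.*
3. *If $x_iy_iz_i$ is allowed for every $i$, then $\rho(\bar x)\rho(\bar y)\rho(\bar z)$ is allowed.*

*Proof.* Part 1 is clear.

In part 2, $x$ is electable because $w(x)\ge1$. Any electable $a$ satisfies $x\preceq a$, because $n-1>w(a)$. By (2), $x$ is the lightest electable distance.

For part 3, call the three elected distances $a,b,c$. Since $w(a)+w(b)+w(c)\le6\delta<n$, some index $i$ has $x_i\preceq a$, $y_i\preceq b$ and $z_i\preceq c$.

Suppose that two of the elected distances, say $a$ and $b$, force $e$. By the Fork Lemma, $z_j\preceq e$ fails for at most $w(a)+w(b)\le w(e)$ indices $j$. So $e$ is electable for $\bar z$ and cannot be lighter than $c$. The Triangle Lemma therefore applies to $x_iy_iz_i$. ∎

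Consequently, if $(V,d_1),\dots,(V,d_n)\in\mathcal A$ and $n>6\delta$, then
$$d(u,v)=\rho\bigl(d_1(u,v),\dots,d_n(u,v)\bigr)\qquad(u\ne v)$$
defines a member $(V,d)$ of $\mathcal A$. We call $d$ the metric *elected* by $d_1,\dots,d_n$.

*Proof of Theorem 5.1.* List each of the finitely many completions of $\mathbf G$ exactly $7\delta$ times, and let $\bar d$ be the elected metric. The vote on each edge of $\mathbf G$ is unanimous, so $\bar d$ is a completion. An automorphism of $\mathbf G$ permutes the completions, so it preserves $\bar d$ by Proposition 5.7(1).

For $u\ne v$, the number of entries which fail to support $\bar d(u,v)$ is a multiple of $7\delta$ and is at most $2\delta$. Hence it is zero, and $d'(u,v)\preceq\bar d(u,v)$ for every completion $d'$. A regular support gives alternative 1 or 2, and an irregular one gives alternative 3. ∎

## 6. Ramsey expansion and EPPA

We can now prove the two main theorems of [Kon18a].

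**Theorem 6.1.** *For all admissible parameters, $\vec{\mathcal A}$ is a Ramsey class with the expansion property.*

**Theorem 6.2.** *For all admissible parameters, $\mathcal A$ has EPPA.*

First note that every triangle $MMa$ is allowed. Indeed, $a\le\delta\le2M$, the perimeter satisfies $2K_1<2M+a<C$, and both $a$ and $2M-a$ are at most $2K_2$. Therefore

$$\mathcal A\text{ is closed under disjoint unions with all new distances equal to }M.\tag{4}$$

**Lemma 6.3 (Small Obstacles Lemma).** *Let $\mathbf G$ be a labelled graph in which every subgraph on at most $12\delta$ vertices has a homomorphism to a member of $\mathcal A$. Then $\mathbf G$ has a completion.*

*Proof.* Suppose not. Let $\mathbf H$ be a minimal subgraph of $\mathbf G$, not necessarily induced, which has no completion. By (4) it has no isolated vertices. Let $e_1,\dots,e_n$ be its edges, and let $d_i$ be a completion of $\mathbf H-e_i$.

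On the edge $e_j$, only $d_j$ can disagree with the label. If $n>6\delta$, Proposition 5.7 shows that $d_1,\dots,d_n$ elect a completion of $\mathbf H$. Hence $n\le6\delta$. So $\mathbf H$ has at most $12\delta$ vertices, and there is a homomorphism $f\colon\mathbf H\to\mathbf A\in\mathcal A$.

Choose $f$ and $\mathbf A$ so that the image of $f$ is as large as possible. Suppose that $f(u)=f(v)$ with $u\ne v$. Strongly amalgamating two copies of $\mathbf A$ over $A\setminus\{f(u)\}$ adds a twin of $f(u)$. No neighbour of $u$ is mapped to $f(u)$, so sending $u$ to the twin gives a homomorphism with a larger image. Thus $f$ is injective, and the metric of $\mathbf A$ pulls back to a completion of $\mathbf H$. This is a contradiction. ∎

The remaining deductions are standard and follow the pattern of [Kon18a].

*Proof of Theorem 6.1.* Apply Theorem 3.2 with $\mathcal K=\vec{\mathcal A}$, $N=12\delta$, and $\mathcal R$ the class from Theorem 3.1. The class $\vec{\mathcal A}$ is hereditary. It has strong amalgamation because both $\mathcal A$ and the class of finite linear orders do.

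Let $\mathbf C$ satisfy conditions 1 and 2. By condition 1, the relation $<$ is acyclic on $\mathbf C$, so it extends to a linear order. By condition 2, $\mathbf C$ has no loops, and any two vertices are either unrelated or induce a member of $\vec{\mathcal A}$. Forgetting $<$ thus leaves a labelled graph, which has a completion by Lemma 6.3. The completion and the linear order form a member of $\vec{\mathcal A}$. Only unrelated pairs have changed, so the identity is a homomorphism-embedding from $\mathbf C$ to it. Hence $\vec{\mathcal A}$ is Ramsey.

For the expansion property, fix $\mathbf A\in\mathcal A$. By (4), some $\mathbf B_0\in\vec{\mathcal A}$ contains every ordering of $\mathbf A$. For each pair $u<v$ in $\mathbf B_0$, insert a new vertex between $u$ and $v$ in the order, at distance $M$ from all other vertices. By (4) this gives $\mathbf B_1\in\vec{\mathcal A}$. Let $\mathbf E$ be an ordered pair of points at distance $M$, and take $\mathbf B\in\vec{\mathcal A}$ with $\mathbf B\to(\mathbf B_1)^{\mathbf E}_2$.

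Given any linear order $<'$ on $B$, colour each copy of $\mathbf E$ according to whether $<$ and $<'$ agree on it. Take a monochromatic copy of $\mathbf B_1$. By transitivity through the inserted vertices, $<'$ coincides on the corresponding copy of $\mathbf B_0$ either with $<$ or with its reverse. In both cases this copy, ordered by $<'$, contains every ordering of $\mathbf A$. ∎

*Proof of Theorem 6.2.* Let $\mathcal F$ consist, up to isomorphism, of the $L$-structures on at most $12\delta$ vertices with no homomorphism to a member of $\mathcal A$. Fix $\mathbf A\in\mathcal A$. The Fraïssé limit of $\mathcal A$ exists by Theorem 2.3 and is an $\mathcal F$-free EPPA-witness for $\mathbf A$. Theorem 3.3 gives a finite $\mathcal F$-free EPPA-witness $\mathbf B$.

Every substructure of $\mathbf B$ on at most $12\delta$ vertices has a homomorphism to a member of $\mathcal A$. Replace each relation of $\mathbf B$ by its symmetric closure. This preserves these homomorphisms, the substructure $\mathbf A$ and all automorphisms. The homomorphisms also exclude loops and pairs with two labels, so the result is a labelled graph.

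By Lemma 6.3 this graph has a completion, and by Theorem 5.1 it has one preserving all its automorphisms. That completion is an EPPA-witness for $\mathbf A$ in $\mathcal A$. ∎

## 7. Conclusion

The proof shows that a minimal labelled graph with no completion has at most $6\delta$ edges, whereas backtracking the algorithm in [Kon18a] gives the bound $3\cdot2^\delta$. It does not show that the obstacles can be taken to be cycles, and the main theorems do not need this. For their exact description see [HKK18].

The Ramsey property and EPPA depended on $\rho$ only through Proposition 5.7. This suggests a question: does every primitive strong amalgamation class, given by forbidden triangles over finitely many symmetric labels, admit a rule with those three properties on all sufficiently long lists?
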